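\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem,booktabs}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=.4em}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathrm N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\VV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fP}{\mathfrak P}

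\title[Larger extreme values of quadratic Hecke $L$-functions]
{Larger extreme values of quadratic Hecke $L$-functions
at and near the central point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Fix a number field and assume GRH for its finite-order Hecke
$L$-functions. Among quadratic characters of conductor norm comparable
to $X$, we show that
\[
 \max_\chi L\left(\frac12+\frac A{\log_2X},\chi\right)
 \geq\exp\left\{(c_Ae^{-A}+o(1))
       \sqrt{\frac{\log X\log_3X}{\log_2X}}\right\},
\]
where $c_A=\sqrt2$ for $A>0$ and $c_0=\sqrt{7-\sqrt{33}}=1.1204\ldots$.
The previous constant was $1$, also over $\mathbb Q$. Every nonzero
constant of smaller modulus, of either sign, is realized by at least
$X\exp\{-\log X/(\log_2X)^\alpha\}$ characters, for an explicit range of
$\alpha>0$. The proof avoids the approximate functional equation. Zeros
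near the centre are excluded through the explicit formula, applied to a
test function that depends on the character. The same results hold
unconditionally over global function fields of odd characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the size and the frequency of the largest values of
quadratic Hecke $L$-functions at real points close to $1/2$. In a family
of about $X$ characters, GRH saves a factor $X^{1/2}$ in character
averages. Earlier resonance arguments at these points spend $X^{1/4}$ of
this saving on the approximate functional equation, which leaves room for
a resonator with $X^{1/4}$ terms. We show that the resonator can use
almost the whole saving at points slightly to the right of $1/2$, and
more than $X^{0.31}$ of it at $1/2$ itself.

Let $K$ be a fixed number field and write $\N$ for the absolute norm.
By $\mathrm{GRH}_K$ we mean the Riemann hypothesis for all Hecke
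$L$-functions of finite order over $K$. With $\log_j$ the $j$th iterate
of the logarithm, put
\[
 \VV(X)=\sqrt{\frac{\log X\log_3X}{\log_2X}},\qquad
 \sigma_A(X)=\frac12+\frac A{\log_2X},\qquad
 \delta_X=\exp\left(-\sqrt{\frac{\log X}{\log_2X}}\right).
\]
We use the family of Dong and Liu \cite{DL}, recalled in
Section~\ref{sec:family}. Its members $\chi_\fa$ are indexed by the set
$\Omega$ of squarefree ideals in a fixed narrow ray class, and the
conductor of $\chi_\fa$ is $\fa$ times a fixed ideal. Under
$\mathrm{GRH}_K$, Dong and Liu \cite[Theorem~1.1]{DL} proved that
\begin{equation}\label{eq:DL}
 \max_{\substack{\fa\in\Omega\\X<\N\fa\leq2X}}L(\sigma_A(X),\chi_\fa)
 \geq\exp\{(e^{-A}+o(1))\VV(X)\}\qquad(A\geq0),
\end{equation}
and that $X^{1-o(1)}$ characters reach any smaller constant. We need
only the prime indices, so we set
\[
 \FF(X)=\{\chi_\fP:\fP\in\Omega\text{ prime},\ X<\N\fP\leq2X\}.
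\]
Our constants are
\[
 c_0=\sqrt{7-\sqrt{33}}=1.1204\ldots,\qquad c_A=\sqrt2\quad(A>0).
\]

\begin{theorem}\label{thm:main}
Assume $\mathrm{GRH}_K$, and fix $A\geq0$.
\begin{enumerate}
\item As $X\to\infty$,
\[
 \max_{\chi\in\FF(X)}L(\sigma_A(X),\chi)
 \geq\exp\{(c_Ae^{-A}+o(1))\VV(X)\}.
\]
\item Fix real numbers $c,\alpha$ with $0<|c|<c_A$ and
$0<\alpha<1-c^2/c_A^2$. Then at least
$X\exp\{-\log X/(\log_2X)^\alpha\}$ characters $\chi\in\FF(X)$ satisfy
\[
 L(\sigma_A(X),\chi)=\exp\{(ce^{-A}+o(1))\VV(X)\}.
\]
\item For some function $\eta(X)\to0$, at least $X^{1-o(1)}$ characters
$\chi\in\FF(X)$ satisfy
\[
 L(\sigma_A(X),\chi)\geq\exp\{(c_A-\eta(X))e^{-A}\VV(X)\}.
\]
\end{enumerate}
For fixed $A_0>0$, the three assertions hold uniformly for
$\delta_X\log_2X\leq A\leq A_0$. With $c_0$ in place of $c_A$, they hold
uniformly for $0\leq A\leq A_0$. In either range one set of characters
serves for all $A$.
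\end{theorem}

One would like to have the constant $\sqrt2$ at $A=0$ as well. We do not
prove this. We reach $\sqrt2$ down to distance $\delta_X$ from the
centre, which is smaller than every power of the mean spacing of the
zeros. Remark~\ref{rem:gap} describes the remaining obstruction.

For $K=\mathbb Q$ we obtain the following statement about Kronecker
characters.

\begin{corollary}\label{cor:Q}
Assume GRH for Dirichlet $L$-functions. Fix $A\geq0$, $0<c<c_A$ and
$0<\alpha<1-c^2/c_A^2$. For large $X$, each of the conditions
\[
 L(\sigma_A(X),\chi_{8p})\geq e^{ce^{-A}\VV(X)},\qquad
 0<L(\sigma_A(X),\chi_{8p})\leq e^{-ce^{-A}\VV(X)}
\]
holds for at least $X\exp\{-\log X/(\log_2X)^\alpha\}$ primes
$p\equiv1\pmod8$ with $X<8p\leq2X$.
\end{corollary}

\begin{proof}
With the data $S=\{2\}$, $d=2$, $\fq=(8)$ in Section~\ref{sec:family},
these characters form $\FF(X/8)$. We have
$\sigma_A(X)=\sigma_{A'}(X/8)$ with $A'=(1+o(1))A$, and
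$\VV(X/8)\sim\VV(X)$. Use Theorem~\ref{thm:main}(ii) at $X/8$ with
parameters $\pm c'$ and $\alpha'$, where $c'$ and $\alpha'$ are slightly
larger than $c$ and $\alpha$.
\end{proof}

Over function fields no hypothesis is needed. Let $F$ be a global
function field with constant field $\mathbb F_q$, $q$ odd, and fix a
place $\infty$ of odd degree. For an odd multiple $n$ of $\deg\infty$,
let $\FF_F(n)$ be the family of \cite[Section~7]{DL}. It consists of
quadratic characters of conductor $\fP+\infty$ with $\deg\fP=n$; see
Section~\ref{sec:ff}.

\begin{theorem}\label{thm:ff}
The conclusions of Theorem~\ref{thm:main} hold unconditionally for
$\FF_F(n)$, with $X=q^n$.
\end{theorem}

Theorem~\ref{thm:main} is the case $T=\log_2X$ of the next result, which
allows $\sigma$ to approach $1/2$ arbitrarily slowly.

\begin{theorem}\label{thm:general}
Assume $\mathrm{GRH}_K$. Let $T=T(X)\to\infty$ with $T\leq\log_2X$.
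Fix $A_0>0$, $0<\alpha<1$ and a real $c\neq0$.
\begin{enumerate}
\item If $c^2<2(1-\alpha)$, then at least $X^{1-T^{-\alpha}}$ characters
$\chi\in\FF(X)$ satisfy $L(\sigma,\chi)>0$ and
\begin{equation}\label{eq:profile}
 \log L(\sigma,\chi)=(c+o(1))\sqrt{\log T}\,
 \frac{(\log X)^{1-\sigma}}{(\log_2X)^\sigma}
\end{equation}
for all $1/2+\delta_X\leq\sigma\leq1/2+A_0/T$. The $o(1)$ is uniform
in $\sigma$ and $\chi$.
\item If $c^2<c_0^2(1-\alpha)$, the same holds on the interval
$1/2\leq\sigma\leq1/2+A_0/T$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:strip}
Assume $\mathrm{GRH}_K$ and fix $0<c<\sqrt2$. If $\sigma>1/2$ is fixed
and close enough to $1/2$, then for all large $X$,
\[
 \max_{\chi\in\FF(X)}\log L(\sigma,\chi)\geq
 c\sqrt{\log\frac1{2\sigma-1}}\,
 \frac{(\log X)^{1-\sigma}}{(\log_2X)^\sigma}.
\]
\end{corollary}

The corresponding coefficient in \cite[Theorem~1.4]{DL} stays bounded as
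$\sigma\to1/2$.

\subsection{Earlier work}

The resonance method for central values is due to Soundararajan
\cite{Sound}. The scale $\VV(X)$ was reached for the zeta function by
Bondarenko and Seip \cite{BS1}, after work of Aistleitner \cite{Ais}.
The underlying G\'al sums were determined by de la Bret\`eche and
Tenenbaum \cite{BT}. The growth in $\sigma$ seen in
Corollary~\ref{cor:strip} occurs for zeta in \cite{BS2}. The true maxima
are expected to be considerably larger \cite{FGH}.

For quadratic Dirichlet $L$-functions under GRH, the central coefficient
of $\VV(X)$ was $1/2$ in Darbar and Maiti \cite{DM}, and $1$ in Dong,
Wang, Zhang and Zhao \cite{DWZZ1}. The same two values were obtained for
conductors $8p$ in \cite{Gao} and \cite{DWZZ2}. The point $\sigma_A(X)$
was considered in \cite{DLSZ}, and then in \eqref{eq:DL}.
Table~\ref{tab:compare} lists these coefficients.

\begin{table}[htbp]
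\centering\small
\caption{Coefficients of $\VV(X)$ under GRH.}
\label{tab:compare}
\begin{tabular}{@{}llcc@{}}
\toprule
Source & Field & $A=0$ & $A>0$\\
\midrule
Darbar--Maiti \cite{DM} & $\mathbb Q$ & $1/2$ & \\
Dong--Li--Song--Zhao \cite{DLSZ} & $\mathbb Q$ & & $e^{-A}/(2e-2)$\\
Dong--Wang--Zhang--Zhao \cite{DWZZ1} & $\mathbb Q$ & $1$ & \\
Dong--Liu \cite{DL} & any $K$ & $1$ & $e^{-A}$\\
Theorem~\ref{thm:main} & any $K$ & $1.1204\ldots$ & $\sqrt2\,e^{-A}$\\
\bottomrule
\end{tabular}
\end{table}

Two later papers of Dong, Wang, Zhang and Zhao are close to ours. In
\cite{DWZZ3} they maximize $|L(1/2+it,\chi_p)|$ over both $p$ and
$|t|\leq t_0$. Under GRH their coefficient is
$(32t_0^2/(1+16t_0^2))^{1/2}$. It tends to $\sqrt2$ as $t_0\to\infty$,
but the point depends on the character. In \cite{DWZZ4} they prove the
small-value part of Corollary~\ref{cor:Q}, without the congruence, for
$A=0$, $c<1$ and $\alpha<1-c^2$. Their explicit count comes from
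discarding the smallest primes of the resonator, and so does ours.

Over function fields, Theorem~\ref{thm:ff} improves the coefficient
$e^{-A}$ of \cite[Theorem~1.3]{DL}. For $\mathbb F_q(t)$, Hossain
\cite{Hos} states the coefficient
$\frac12e^{-A}\bigl(\frac{\sqrt q+1}{\sqrt q-1}\log q\bigr)^{1/2}$, which
is smaller than ours for small $q$ and larger for large $q$. His proof
uses an asymptotic count of primes in ranges of norms whose endpoints
have ratio close to $1$. Most such ranges contain no power of $q$, and we
have not been able to verify that step.

Several of our tools are borrowed. The coefficients of the resonator are
essentially those of \cite{BS1}. Radziwi\l\l{} and Soundararajan
\cite{RS} showed how to control $\log L(1/2)$ by combining Selberg's
formula with a weighted one-level density. Dirichlet polynomials with
divisor-like coefficients were used to detect gaps between zeros by
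Montgomery and Odlyzko \cite{MO} and by Conrey, Ghosh and Gonek
\cite{CGG}. What we add is the test function of Section~\ref{sec:zeros},
and a pointwise bound for the resonator that takes the place of its
fourth moment.

\subsection{Outline of the proof}

A polynomial in the values $\chi(\fp)$ can be averaged over $\FF(X)$ if
the sum of the moduli of its coefficients is at most $X^{1/2-\eps}$.
Call this sum its cost. For a resonator $R$ with $R^2$ of cost $X^\beta$,
the weight $R^2$ makes a short sum $\sum\chi(\fp)(\N\fp)^{-1/2}$
concentrate near $2\sqrt\beta\,\VV(X)$. That sum approximates
$\log L(\sigma,\chi)$ unless a zero lies extremely close to $\sigma$.
For $\sigma\geq1/2+\delta_X$, GRH rules this out. We may then take
$\beta$ close to $1/2$, which gives $\sqrt2$.

At the centre we must show that such zeros are absent with positive
weighted probability. They occur in pairs, so it suffices to bound their
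mean number by less than $2$. At cost $X^{\nu/2}$, the usual one-level
density \cite{OS} gives the bound $1/\nu-1/2$. We lower this to
$1/\nu-1/2-\nu/2$ at the same cost. For this we use a Dirichlet
polynomial in which each term carries its own sine kernel, of bandwidth
decreasing with the norm of the term. The new bound is less than $2$ when
\[
 \nu>\nu_0:=\frac{\sqrt{33}-5}2=0.3722\ldots.
\]
The condition $\beta+\nu/2<1/2$ then leads to
$c_0=\sqrt{2(1-\nu_0)}$.

Sections~\ref{sec:family}--\ref{sec:analytic} contain the arithmetic and
analytic preliminaries. The resonator is built in
Section~\ref{sec:resonator} and the test function in
Section~\ref{sec:zeros}. The number field results are proved in
Section~\ref{sec:large}, and Theorem~\ref{thm:ff} in
Section~\ref{sec:ff}. Implied constants may depend on the field, the
family and all parameters described as fixed. We always take $X$ large,
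and we write $y_+=\max(y,0)$.

\section{The quadratic family}\label{sec:family}

We quote the construction in \cite[Proposition~2.1]{DL}. There are a
finite set $S$ of primes containing the dyadic ones, ideals $\fq$ and
$\mathfrak c$ with support $S$, and a totally positive $d\in K^\times$,
with the following properties. The extension $K(\sqrt d)/K$ is unramified
outside $S$. Every totally positive unit congruent to $1$ modulo $\fq$ is
a square. Finally, let $\Omega$ be the set of squarefree integral ideals
$\fa=(\pi)$ with $\pi$ totally positive and $\pi\equiv1\pmod\fq$. Then
the character $\chi_\fa$ of $K(\sqrt{d\pi})/K$ depends only on $\fa$, has
trivial infinite type, and has conductor $\mathfrak c\fa$.

By the prime ideal theorem for ray classes, $\#\FF(X)\asymp X/\log X$.
A character $\chi\in\FF(X)$ vanishes on $S$ and takes the values $\pm1$
at all other primes of norm less than $X$.

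Let $K$ have $r_1$ real and $r_2$ complex places, and put
\[
 \Gamma_K(s)=\bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^{r_1}
             \bigl((2\pi)^{-s}\Gamma(s)\bigr)^{r_2}.
\]
For $\chi\in\FF(X)$ there is $\mathcal Q_\chi\asymp X$ such that
\begin{equation}\label{eq:FE}
 \Lambda(s,\chi):=\mathcal Q_\chi^{s/2}\Gamma_K(s)L(s,\chi)
 =\Lambda(1-s,\chi),
\end{equation}
and $\Lambda$ is entire of order one. The sign is $+1$ because
$L(s,\chi)$ is a quotient of Dedekind zeta functions. We assume
$\mathrm{GRH}_K$ until the end of Section~\ref{sec:large}. The zeros of
$\Lambda$ are written $1/2+i\gamma$, and sums over $\gamma$ count
multiplicity. By \eqref{eq:FE}, the ordinates are symmetric about $0$,
and $\gamma=0$ has even multiplicity.

About the ideals of $K$ we shall otherwise use only that, for $y\geq1$,
\begin{equation}\label{eq:mertens}
 \#\{\fn:\N\fn\leq y\}\ll y,\qquad
 \sum_{\N\fp\leq y}\frac{\log\N\fp}{\N\fp}=\log y+O(1).
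\end{equation}

\section{Averages of characters}\label{sec:averages}

We compare the values $\chi(\fp)$ with independent uniform random signs
$\xi_\fp$, $\fp\notin S$. Write $\E$ for expectation over these signs,
$\|\cdot\|_k$ for the corresponding $L^k$ norm, and $\E_X$ for the mean
over $\FF(X)$. A real function of finitely many signs has a unique
expansion
\[
 G=\sum_{\fn\text{ squarefree}}\widehat G(\fn)\xi(\fn),\qquad
 \xi(\fn)=\prod_{\fp\mid\fn}\xi_\fp.
\]
We call $G$ a polynomial and put $\|G\|_*=\sum_\fn|\widehat G(\fn)|$.
This norm is submultiplicative and bounds $\sup|G|$. From now on,
\[
 z=(\log X)^{3/2}.
\]
We call $G$ \emph{admissible} if, in each $\fn$ with
$\widehat G(\fn)\neq0$, the prime factors of norm greater than $z$ have
product of norm less than $X$. Such a $G$ is evaluated at
$\chi\in\FF(X)$ by setting $\xi_\fp=\chi(\fp)$.

\begin{proposition}\label{prop:transfer}
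For every admissible polynomial $G$,
\[
 \E_XG=\E G+O\bigl(X^{-1/2}(\log X)^3\|G\|_*\bigr).
\]
\end{proposition}

\begin{proof}
It suffices to take $G=\xi(\fn)$ with $\fn\neq(1)$. By
\eqref{eq:mertens}, $\log\N\fn\ll z$. For a prime $\fP=(\pi)\in\Omega$
of norm greater than $X$ we have
$\chi_\fP(\fn)=\psi(\fn)(\frac\pi\fn)$. Here $\psi$ is the character of
$K(\sqrt d)/K$, and the second factor is the quadratic residue symbol.

Let $\mathcal H$ be the kernel of the map
$\mathrm{Cl}^+_{\fq\fn}\to\mathrm{Cl}^+_\fq$ of narrow ray class groups.
Its classes are represented by ideals $(\pi)$ prime to $\fn$, with $\pi$
totally positive and $\pi\equiv1\pmod\fq$. The property of the units in
Section~\ref{sec:family} shows that $(\pi)\mapsto(\frac\pi\fn)$ is a
well-defined character of $\mathcal H$. It is nontrivial by the Chinese
remainder theorem. Its extension by zero to $\mathrm{Cl}^+_{\fq\fn}$ is
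the average of the characters $\rho$ that extend it, and none of these is
principal. This is the reciprocity argument of \cite[Section~3]{DL}.

For each such $\rho$ and $y\leq2X$, the prime number theorem under GRH
\cite[Theorem~5.15]{IK} gives
\[
 \sum_{\N\fP\leq y}\rho(\fP)\log\N\fP
 \ll X^{1/2}\log^2(X\N\fn)\ll X^{1/2}(\log X)^3.
\]
Remove the logarithm by partial summation on $(X,2X]$, and divide by
$\#\FF(X)$.
\end{proof}

\section{The explicit formula and bounds under GRH}\label{sec:analytic}

Let $g$ be even, continuous, piecewise linear and compactly supported,
and let $h(t)=\int g(y)e^{ity}\,dy$. Weil's explicit formula states that
\begin{equation}\label{eq:explicit}
\begin{split}
 \sum_\gamma h(\gamma)={}&g(0)\log\mathcal Q_\chi
 +\frac1\pi\int_{\mathbb R}h(t)\,
   \Re\frac{\Gamma_K'}{\Gamma_K}\Bigl(\frac12+it\Bigr)\,dt\\
 &-2\sum_\fp\sum_{k\geq1}
   \frac{\chi(\fp)^k\log\N\fp}{(\N\fp)^{k/2}}\,g(k\log\N\fp).
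\end{split}
\end{equation}
See \cite[Theorem~5.12]{IK} for smooth $g$. The present case follows by
smoothing, since $h(t)\ll_g(1+t^2)^{-1}$.

We also need to compare $\log L$ with a short sum over primes. Fix
$\eps>0$, let $x=X^\eps$, and define
\begin{gather*}
 w(y)=\min\left\{1,\frac{(\log(x^2/y))_+}{\log x}\right\},\\
 D(u)=\sum_\fp\frac{\chi(\fp)w(\N\fp)}{(\N\fp)^{1/2+u}},\qquad
 \mathcal Z=\sum_\gamma\frac1{1+(\gamma\log x)^2}.
\end{gather*}
The next lemma is a shifted form of \cite[Proposition~1]{RS}.

\begin{lemma}\label{lem:selberg}
Let $\chi\in\FF(X)$.
\begin{enumerate}
\item We have $\mathcal Z\ll1+|D'(2/\log x)|/\log X$.
\item Let $\delta\geq0$, and suppose that
$\Delta:=\min_\gamma|\delta+i\gamma|$ is positive. Then
$L(1/2+\delta,\chi)>0$ and
\[
 \log L(\tfrac12+\delta,\chi)=D(\delta)
 +O\left(\log_2X+\mathcal Z\log\Bigl(2+\frac1{\Delta\log X}\Bigr)\right).
\]
\end{enumerate}
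\end{lemma}

\begin{proof}
Let $u>0$. Integrate $-(L'/L)(1/2+u+s)$ against
$(x^{2s}-x^s)/(s^2\log x)$ along $\Re s=2$, and move the line to the
left. This gives Selberg's identity (compare \cite[Theorem~14.20]{Tit})
\begin{equation}\label{eq:selberg}
 -\frac{L'}L\Bigl(\frac12+u,\chi\Bigr)
 =\sum_\fp\sum_{k\geq1}
   \frac{\chi(\fp)^kw(\N\fp^k)\log\N\fp}{(\N\fp)^{k(1/2+u)}}
  +\sum_\gamma\tau_\gamma(u)+O(x^{-1/2-u}),
\end{equation}
where $\tau_\gamma(u)=(x^{2s}-x^s)/(s^2\log x)$ at $s=-u+i\gamma$. The
error term accounts for the trivial zeros. As
$|x^s-1|\leq\min(2,|s|\log x)$ for $\Re s\leq0$,
\begin{equation}\label{eq:tau}
 |\tau_\gamma(u)|\leq x^{-u}\min\left\{\frac1{|u+i\gamma|},
       \frac2{(u^2+\gamma^2)\log x}\right\}.
\end{equation}

For (i), take $u=2/\log x$ and put $\Sigma=\sum_\gamma u/(u^2+\gamma^2)$.
The Hadamard product of $\Lambda$ gives
$\Sigma=(L'/L)(1/2+u,\chi)+O(\log X)$. In \eqref{eq:selberg}, the terms
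with $k=1$ sum to $-D'(u)$, and those with $k\geq2$ to $O(\log X)$. By
\eqref{eq:tau}, the zeros contribute at most $e^{-2}\Sigma$ in modulus.
Hence $\Sigma\ll|D'(u)|+\log X$. Since
$\Sigma\geq\frac12\mathcal Z\log x$, this proves (i).

For (ii), the real function $L(\sigma,\chi)$ has no zero on
$[1/2+\delta,\infty)$ and tends to $1$, so it is positive there.
Integrate \eqref{eq:selberg} over $u>\delta$. The terms with $k=1$ give
$D(\delta)$, and those with $k\geq2$ give $O(\log_2X)$. If
$|\gamma|\log x\geq1$, then
$\int_\delta^\infty|\tau_\gamma|\leq2(\gamma\log x)^{-2}$. There are at
most $2\mathcal Z$ other zeros. For each of them,
$|u+i\gamma|\geq(\Delta+u-\delta)/2$ gives
\[
 \int_\delta^\infty|\tau_\gamma(u)|\,du
 \leq2\int_0^\infty\frac{e^{-y}\,dy}{\Delta\log x+y}
 \ll\log\Bigl(2+\frac1{\Delta\log X}\Bigr).\qedhere
\]
\end{proof}

\section{A resonator over squarefree ideals}\label{sec:resonator}

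Let $T$ be as in Theorem~\ref{thm:general}, and put
\[
 P=\log X\log_2X,\qquad \VV_T=\sqrt{\frac{\log X\log T}{\log_2X}}.
\]
At $\sigma=1/2+\delta$, the right side of \eqref{eq:profile} is
$(c+o(1))P^{-\delta}\VV_T$.

The resonator below imitates a product measure under which $\xi_\fp$ has
mean $\mu_\fp$. When $\beta>1/4$, its fourth moment is out of reach of
Proposition~\ref{prop:transfer}. Property (iv) is the substitute.

\begin{proposition}\label{prop:resonator}
Fix $A_0,\beta>0$, $0<\alpha<1$ and $c\neq0$ with
$c^2<4\beta(1-\alpha)$. There are a set $\mathscr P$ of primes outside
$S$ of norm at most $z$, numbers $\mu_\fp\in[-1,1]$ vanishing off
$\mathscr P$, and polynomials $R$ and $B\geq0$ in
$(\xi_\fp)_{\fp\in\mathscr P}$, with the following properties.
\begin{enumerate}
\item $\E R^2=1$ and $\|R\|_*^2\leq X^{\beta+o(1)}$.
\item Uniformly for $0\leq\delta\leq A_0/T$,
\[
 V(\delta):=\sum_\fp\frac{\mu_\fp}{(\N\fp)^{1/2+\delta}}
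 =(c+o(1))P^{-\delta}\VV_T.
\]
\item For all real numbers $b_\fp$,
\[
 \E\Bigl[R^2\Bigl(\sum_{\fp\in\mathscr P}
      b_\fp(\xi_\fp-\mu_\fp)\Bigr)^2\Bigr]
 \leq2\sum_{\fp\in\mathscr P}b_\fp^2.
\]
\item $R^2\leq e^B$ for every choice of signs. Moreover,
$\|B\|_*\ll(\log X)^2$ and
\[
 \E[R^2B]\ll\frac{\log X}{T^\alpha\log T}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $c>0$, since otherwise we can change the signs of all
$\xi_\fp$ and $\mu_\fp$. Choose $\alpha<\theta<1$ with
$\beta_0:=c^2/(4(\theta-\alpha))<\beta$. Put
\[
 \lambda=\frac c{2(\theta-\alpha)},\qquad
 u_\fp=\log\frac{\N\fp}P,\qquad
 \mathscr P=\{\fp:T^\alpha<u_\fp\leq T^\theta\}.
\]
On $\mathscr P$ we have $\log\N\fp\sim\log_2X$ uniformly. So these primes
lie outside $S$, have norm at most $z$, and number $O(z)$. Let $r_\fp$ be
the largest integral power of $e^{1/T}$ not exceeding
\[
 \frac\lambda{u_\fp}\sqrt{\frac P{\N\fp\,\log T}}.
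\]
Uniformly on $\mathscr P$,
\begin{equation}\label{eq:logr}
 \log r_\fp^{-2}=u_\fp+2\log u_\fp+\log_2T+O(1)
 =(1+o(1))u_\fp=o(T).
\end{equation}
Partial summation in \eqref{eq:mertens} gives
\[
 \sum_{\fp\in\mathscr P}\frac1{u_\fp\N\fp}
   \sim\frac{(\theta-\alpha)\log T}{\log_2X},\qquad
 \sum_{\fp\in\mathscr P}\frac1{u_\fp^2\N\fp}
   \ll\frac1{T^\alpha\log_2X}.
\]
Therefore, with all sums over $\mathscr P$,
\begin{equation}\label{eq:three}
 H:=\sum r_\fp^2\ll\frac{\log X}{T^\alpha\log T},\quad
 \sum r_\fp^2\log r_\fp^{-2}\sim\beta_0\log X,\quad
 \sum\frac{2r_\fp}{\sqrt{\N\fp}}\sim c\,\VV_T.
\end{equation}
Set $\mu_\fp=2r_\fp/(1+r_\fp^2)$ on $\mathscr P$. Since $r_\fp\to0$ and
$\delta u_\fp\to0$ uniformly, the last estimate proves (ii).

For a squarefree product $\fm$ of primes of $\mathscr P$, put
$r(\fm)=\prod_{\fp\mid\fm}r_\fp$. Define
\[
 R_\infty=\sum_\fm r(\fm)\xi(\fm),\qquad
 R_0=\sum_{r(\fm)^2\geq X^{-\beta}}r(\fm)\xi(\fm),\qquad
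 R=\frac{R_0}{\|R_0\|_2}.
\]
We have $\|R_0\|_2\geq1$ and
$\Pi:=\E R_\infty^2=\prod(1+r_\fp^2)\leq e^H=X^{o(1)}$. Each term of
$R_0$ has $r(\fm)\leq X^{\beta/2}r(\fm)^2$. Thus
$\|R\|_*\leq X^{\beta/2}\Pi$, which proves (i).

By Rankin's method, \eqref{eq:logr} and \eqref{eq:three},
\begin{align*}
 \frac{\|R_\infty-R_0\|_2^2}\Pi
 &\leq X^{-\beta/T}\prod_{\fp\in\mathscr P}
       \frac{1+r_\fp^{2-2/T}}{1+r_\fp^2}\\
 &\leq X^{-\beta/T}\exp\Bigl(\sum_{\fp\in\mathscr P}
       r_\fp^2(r_\fp^{-2/T}-1)\Bigr)
 =X^{-(\beta-\beta_0+o(1))/T}.
\end{align*}
As $T\leq\log_2X$, this is smaller than every power of $1/\log X$, and
hence so is $\|R-R_\infty/\sqrt\Pi\|_2$. Now
$R_\infty^2/\Pi=\prod(1+\mu_\fp\xi_\fp)$ is the density of independent
signs with means $\mu_\fp$. Write $\E_\mu$ for expectation under this
law. By Cauchy--Schwarz, every polynomial $G$ satisfies
\begin{equation}\label{eq:tilt}
 \E[R^2G]=\E_\mu G+O\bigl((\log X)^{-10}\sup|G|\bigr).
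\end{equation}
The square in (iii) has $\E_\mu$-mean at most $\sum b_\fp^2$, and it is
always $O(z\sum b_\fp^2)$. This proves (iii).

For (iv), partition $\mathscr P$ into the level sets
$\mathscr P_1,\ldots,\mathscr P_J$ of $r_\fp$. By \eqref{eq:logr},
$J\leq T^2$. Let $\mathscr P_k$ have $n_k$ elements and common value
$\varrho_k$. Let $s_k$ be the sum of its signs, and $e_{k,j}$ their $j$th
elementary symmetric function. For complex $\zeta$ with
$|\zeta|=2\varrho_k$, the inequality
$|1+\zeta\xi_\fp|^2\leq\exp(2\xi_\fp\Re\zeta+4\varrho_k^2)$ gives
\[
 \prod_{\fp\in\mathscr P_k}|1+\zeta\xi_\fp|
 \leq\exp(2\varrho_k|s_k|+2\varrho_k^2n_k)
 \leq\exp(s_k^2/n_k+3\varrho_k^2n_k).
\]
By Cauchy's estimate, $\varrho_k^j|e_{k,j}|$ is at most $2^{-j}$ times
the right side. The condition $r(\fm)^2\geq X^{-\beta}$ depends only on
how many primes $\fm$ takes from each level set. So $R_0$ is the sum of
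$\prod_k\varrho_k^{j_k}e_{k,j_k}$ over some set of tuples $(j_k)$.
Summing the bound over all tuples, we find
\[
 R^2\leq R_0^2\leq e^B,\qquad B:=2J+6H+2\sum_{k\leq J}s_k^2/n_k.
\]
Clearly $\|B\|_*\ll(\log X)^2$. Since
$\E_\mu s_k^2\leq n_k+4\varrho_k^2n_k^2$, we have
$\E_\mu B\leq4J+14H$. Now \eqref{eq:three} and \eqref{eq:tilt} complete
the proof.
\end{proof}

\section{Zeros near the central point}\label{sec:zeros}

Fix $0<\nu\leq2/5$ and put $Y=X^{\nu/2}$. Let $\mathcal N$ be the set of
squarefree ideals of norm at most $Y$, including $(1)$, whose prime
factors all have norm greater than $z$. With $\omega(\fn)$ the number of
prime factors, put
\[
 a_\fn=\frac{\nu^{\omega(\fn)}}{\sqrt{\N\fn}},\qquad
 \ell_\fn=\log\frac Y{\N\fn},\qquad
 v(y)=\sum_{\fn\in\mathcal N}a_\fn\xi(\fn)\one_{|y|\leq\ell_\fn}.
\]
Let $g=v*v$, and define
\[
 f(t)=\int v(y)e^{ity}\,dy
     =\sum_{\fn\in\mathcal N}a_\fn\xi(\fn)\frac{2\sin(t\ell_\fn)}t,
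 \qquad \Phi=f(0).
\]
For every choice of signs, $v$ and $f$ are real and even. The transform
of $g$ is $f^2$, and $|g(y)|\leq g(0)=\int v^2$. Bounding
$|\cos ty-1|$ by $(t\log Y)^2$ and using Cauchy--Schwarz, we also have
\begin{equation}\label{eq:flat}
 |f(t)-\Phi|\leq(t\log X)^2\sqrt{g(0)\log X}.
\end{equation}

\begin{proposition}\label{prop:zeros}
There is a polynomial $U$ in the signs $\xi_\fp$ with $\N\fp>z$,
supported on ideals of norm at most $X^\nu$, such that the following
hold.
\begin{enumerate}
\item For every $\chi\in\FF(X)$ we have $\sum_\gamma f(\gamma)^2\leq U$,
where $f$ and $U$ are evaluated at $\chi$.
\item Each of $\|U\|_*$, $\|g(0)\|_*$ and $\|\Phi\|_*^2$ is at most
$X^{\nu/2+o(1)}$.
\item We have
\[
 \E U=(m(\nu)+o(1))\,\E\Phi^2,\qquad
 m(\nu):=\frac1\nu-\frac12-\frac\nu2.
\]
\item We have $\E\Phi^2\geq1$, $\E g(0)\ll\E\Phi^2/\log X$ and
$\|\Phi\|_4\ll(\log X)^{1/4}\|\Phi\|_2$.
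\end{enumerate}
\end{proposition}

\begin{proof}
Apply \eqref{eq:explicit} with $h=f^2$. The primes of norm at most $z$,
together with all terms having $k\geq3$, contribute $O(\sqrt z\,g(0))$.
Only primes of norm at most $Y^2<X$ occur, so $\chi(\fp)^2=1$ in the
remaining terms with $k=2$. By Stirling's formula, (i) holds with a large
constant $C$ and
\begin{equation}\label{eq:U}
\begin{split}
 U={}&(\log X+C\sqrt z)g(0)+C\int_{\mathbb R}f(t)^2\log(2+|t|)\,dt\\
 &-2\sum_{\N\fp>z}\frac{\log\N\fp}{\sqrt{\N\fp}}\,\xi_\fp\,g(\log\N\fp)
  -2\sum_{\N\fp>z}\frac{\log\N\fp}{\N\fp}\,g(2\log\N\fp).
\end{split}
\end{equation}

To prove (ii), expand
\[
 g(y)=\sum_{\fm,\fn\in\mathcal N}a_\fm a_\fn\xi(\fm)\xi(\fn)
      k_{\fm,\fn}(y),\qquad
 k_{\fm,\fn}=\one_{[-\ell_\fm,\ell_\fm]}*\one_{[-\ell_\fn,\ell_\fn]}.
\]
We have $0\leq k_{\fm,\fn}\leq\log X$, $\sum a_\fn\ll\sqrt Y$, and
\begin{equation}\label{eq:arch}
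 \int_{\mathbb R}\frac{\sin^2(t\ell)}{t^2}\log(2+|t|)\,dt\ll\ell+1
 \qquad(\ell\geq0).
\end{equation}
These give the bound $Y(\log X)^{O(1)}$ for $\|g(0)\|_*$, for
$\|\Phi\|_*^2$, and for the norms of the first, second and fourth terms
of \eqref{eq:U}. In the third term, $k_{\fm,\fn}(\log\N\fp)$ vanishes
unless $\log\N\fp<\ell_\fm+\ell_\fn$, that is, unless
$\N(\fp\fm\fn)<Y^2$. This proves the claim on the support of $U$. It also
bounds the norm of that term by
\[
 2(\log X)^2\sum_{\N(\fp\fm\fn)<Y^2}\frac1{\sqrt{\N(\fp\fm\fn)}}
 \leq2Y(\log X)^2\Bigl(\sum_{\N\fa<Y^2}\frac1{\N\fa}\Bigr)^3
 \ll Y(\log X)^5.
\]

For (iii), put $M_j=\sum_{\fn\in\mathcal N}a_\fn^2\ell_\fn^j$. The term
$\fn=(1)$ gives $M_1\geq\log Y$, while
$M_0\leq\prod_{\N\fp\leq Y}(1+\nu^2/\N\fp)\ll\log X$. So $M_0\ll M_1$.
Orthogonality of the monomials gives
\[
 \E\Phi^2=4M_2,\qquad
 \E g(y)=\sum_{\fn\in\mathcal N}a_\fn^2(2\ell_\fn-|y|)_+.
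\]
Hence the first term of \eqref{eq:U} has mean $(2+o(1))M_1\log X$. The
second has mean $O(M_1)$, by \eqref{eq:arch}.

For $\fn\in\mathcal N$, the primes that divide $\fn$ or have norm at most
$z$ contribute $O(\log_2X)$ to the sum in \eqref{eq:mertens}. Integrating
that estimate with respect to $\log y$ gives, for $\ell\geq0$,
\begin{equation}\label{eq:triangle}
 \sum_{\N\fp>z,\ \fp\nmid\fn}\frac{\log\N\fp}{\N\fp}(\ell-\log\N\fp)_+
 =\frac{\ell^2}2+O(\ell\log_2X).
\end{equation}
The case $\fn=(1)$ shows that the fourth term of \eqref{eq:U} has mean
$-2M_2+O(M_1\log_2X)$.

In the third term, $\xi_\fp\xi(\fm)\xi(\fn)$ has mean zero unless
$\fm=\fn\fp$ or $\fn=\fm\fp$. If $\fm=\fn\fp$, then
$\log\N\fp=\ell_\fn-\ell_\fm$, and so
$k_{\fm,\fn}(\log\N\fp)=2\ell_\fm$. The mean of this term is therefore
$-8I$, where
\[
 I=\sum_{\fn,\fp:\ \fn\fp\in\mathcal N}
   \frac{\log\N\fp}{\sqrt{\N\fp}}\,a_\fn a_{\fn\fp}\ell_{\fn\fp}.
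\]
We evaluate $I$ in two ways, using $a_{\fn\fp}=\nu a_\fn/\sqrt{\N\fp}$.
Summing over $\fp$ first and applying \eqref{eq:triangle} gives
\[
 I=\frac\nu2M_2+O(M_1\log_2X).
\]
Grouping the terms by $\fm=\fn\fp$ instead gives
\[
 I=\frac1\nu\sum_{\fm\in\mathcal N}a_\fm^2\ell_\fm\log\N\fm
  =\frac{M_1\log Y-M_2}\nu.
\]
Since $\log Y=\frac\nu2\log X$, comparison of the two expressions yields
\begin{equation}\label{eq:M1M2}
 M_1\log X=\Bigl(\frac2\nu+\nu+o(1)\Bigr)M_2.
\end{equation}
Adding the four means, we obtain
\[
 \E U=\Bigl(\frac4\nu+2\nu-4\nu-2+o(1)\Bigr)M_2
     =(m(\nu)+o(1))\,4M_2.
\]

The first two claims in (iv) follow from $\E\Phi^2\geq(2\log Y)^2$ and
\eqref{eq:M1M2}. The coefficients of $\Phi$ are nonnegative, and are at
most those of $2\log Y\prod_{z<\N\fp\leq Y}(1+\nu\xi_\fp/\sqrt{\N\fp})$.
Consequently
\[
 \E\Phi^4\leq(2\log Y)^4\prod_{\N\fp\leq Y}
  \Bigl(1+\frac{6\nu^2}{\N\fp}+\frac{\nu^4}{(\N\fp)^2}\Bigr)
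 \ll(\log X)^{6\nu^2}(\E\Phi^2)^2.
\]
As $6\nu^2<1$, this proves the last claim.
\end{proof}

The inequality $m(\nu)<2$ is equivalent to $\nu^2+5\nu-2>0$, and so to
$\nu>\nu_0$. Note that $\nu_0<2/5$ and $2(1-\nu_0)=c_0^2$.

\section{Large values near the central point}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We treat the two cases together. In case (i), put $\nu=0$ and $\Phi=1$.
In case (ii), choose $\nu_0<\nu\leq2/5$ with $c^2<2(1-\nu)(1-\alpha)$,
and take $f,g,\Phi,U$ from Section~\ref{sec:zeros}. In both cases we can
fix $\beta,\eps>0$ with
\[
 c^2<4\beta(1-\alpha),\qquad \beta+\frac\nu2+4\eps<\frac12.
\]
Take $\mathscr P,\mu_\fp,R,B$ from Proposition~\ref{prop:resonator}, and
let $x=X^\eps$. Put $\Theta=\|\Phi\|_4/\|\Phi\|_2$. Then $\Theta=1$ in
case (i), and $1\leq\Theta\ll(\log X)^{1/4}$ in case (ii).

In every polynomial averaged below, the primes of norm greater than $z$
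in any one monomial have product of norm at most
$\max(X^{\nu+4\eps},X^{2\nu})<X$. So all of them are admissible.
Proposition~\ref{prop:transfer} gives
\begin{equation}\label{eq:use}
 \E_X[R^2G]=\E[R^2G]+O(X^{-\eps})
 \qquad\text{when }\|G\|_*\leq X^{\nu/2+2\eps+o(1)}.
\end{equation}
The signs in $R$ and $B$ are disjoint from those in $\Phi$, $g$ and $U$.
By independence and \eqref{eq:use},
\[
 W:=\E_X[R^2\Phi^2]=(1+o(1))\E\Phi^2.
\]
Let $\PP^*$ be the probability measure on $\FF(X)$ with weights
proportional to $R^2\Phi^2$, and let $\E^*$ be its expectation. In the
same way, Proposition~\ref{prop:resonator}(iv) gives
\begin{equation}\label{eq:EB}
 \E^*B\ll\frac{\log X}{T^\alpha\log T}.
\end{equation}

\emph{Concentration of the prime sum.}
Let $G=\sum b_\fp(\xi_\fp-\mu_\fp)$, with real $b_\fp$, the sum being
over $\fp\notin S$ with $\N\fp\leq x^2$. We claim that
\begin{equation}\label{eq:linear}
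 \E^*G^2\ll\Theta^2\sum b_\fp^2.
\end{equation}
We may assume $\sum b_\fp^2=1$. Then $\|G\|_*^2\ll X^{2\eps}$, so
\eqref{eq:use} applies to $\Phi^2G^2$. Write $G=G_1+G_2$, where $G_1$
collects the primes of $\mathscr P$. Independence,
Proposition~\ref{prop:resonator}(iii) and the bound $\E G_2^4\leq3$ give
\[
 \E[R^2\Phi^2G_1^2]\leq2\E\Phi^2,\qquad
 \E[R^2\Phi^2G_2^2]=\E[\Phi^2G_2^2]\leq\sqrt3\,\Theta^2\E\Phi^2.
\]
This proves the claim.

Put $D_0(u)=D(u)-V(u)$. Since $w=1$ on the norms of $\mathscr P$, the
derivative $D_0'(u)$ has the form just considered. By \eqref{eq:linear}
and \eqref{eq:mertens},
\[
 \E^*|D_0'(u)|\ll\Theta\Bigl(\sum_{\N\fp\leq x^2}
       \frac{(\log\N\fp)^2}{(\N\fp)^{1+2u}}\Bigr)^{1/2}
 \ll\begin{cases}\Theta\min(\log X,1/u),&0<u\leq1,\\
                 \Theta\,2^{-u},&u>1.\end{cases}
\]
We have $\sup_{u\geq0}|D_0(u)|\leq\int_0^\infty|D_0'|$, and
$V'(u)\ll\sqrt z\leq\log X$ for $u\geq0$. With
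Lemma~\ref{lem:selberg}(i), it follows that
\begin{equation}\label{eq:EDZ}
 \E^*\sup_{u\geq0}|D_0(u)|\ll\Theta\log_2X,\qquad
 \E^*\mathcal Z\ll\Theta.
\end{equation}
Let $M$ be a large constant. By \eqref{eq:EB}, \eqref{eq:EDZ} and
Markov's inequality, the conditions
\begin{equation}\label{eq:good}
 B\leq\frac{M\log X}{T^\alpha\log T},\qquad
 \sup_{u\geq0}|D_0(u)|\leq M\Theta\log_2X,\qquad
 \mathcal Z\leq M\Theta
\end{equation}
hold with $\PP^*$-probability $1-O(1/M)$. When they hold and $\Delta>0$,
Lemma~\ref{lem:selberg}(ii) gives $L(1/2+\delta,\chi)>0$ and
\begin{equation}\label{eq:logL}
 \log L(\tfrac12+\delta,\chi)=V(\delta)
 +O_M\left(\Theta\log_2X
      +\Theta\log\Bigl(2+\frac1{\Delta\log X}\Bigr)\right).
\end{equation}
For $0\leq\delta\leq A_0/T$ we have
$V(\delta)=(c+o(1))P^{-\delta}\VV_T$, and
$P^{-\delta}\VV_T=(\log X)^{1/2+o(1)}$. So \eqref{eq:profile} follows
whenever the error term in \eqref{eq:logL} is $o(P^{-\delta}\VV_T)$.

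\emph{Case} (i).
Let $\mathcal G$ be the set where \eqref{eq:good} holds, and fix $M$ so
that $\PP^*(\mathcal G)\geq1/2$. Here $\Theta=1$ and $\Delta\geq\delta$.
If $\delta\geq1/\log X$, the error term is $O(\log_2X)$. If
$\delta_X\leq\delta<1/\log X$, then $P^{-\delta}\sim1$, and the error
term is $O(\sqrt{\log X/\log_2X})=o(\VV_T)$. Thus \eqref{eq:profile}
holds on $\mathcal G$.

\emph{Case} (ii).
The polynomial $\Phi$ does not vanish on the support of $\PP^*$. As
$f(\gamma)^2\geq0$, Proposition~\ref{prop:zeros} and \eqref{eq:use} give
\[
 \E^*\Bigl[\Phi^{-2}\sum_\gamma f(\gamma)^2\Bigr]
 \leq\frac1W\E_X\Bigl[R^2\sum_\gamma f(\gamma)^2\Bigr]
 \leq\frac{\E_X[R^2U]}W=m(\nu)+o(1).
\]
Similarly, $\E^*[\Phi^{-2}g(0)\log X]\ll1$. Fix $m'$ with
$m(\nu)<m'<2$. Let $\mathcal G$ be the set of characters satisfying
\eqref{eq:good} and
\begin{equation}\label{eq:good2}
 \Phi\neq0,\qquad \sum_\gamma f(\gamma)^2\leq m'\Phi^2,\qquad
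 g(0)\log X\leq M\Phi^2.
\end{equation}
Markov's inequality gives
$\PP^*(\mathcal G)\geq1-m(\nu)/m'-O(1/M)-o(1)$. We fix $M$ so large that
$\PP^*(\mathcal G)\gg1$.

Choose $\kappa>0$ so small that $1-\kappa^2\sqrt M>\sqrt{m'/2}$. Suppose
that some $\chi\in\mathcal G$ has a zero with
$|\gamma|\leq\kappa/\log X$. By \eqref{eq:FE} it has at least two,
counted with multiplicity. Then \eqref{eq:flat} gives
\[
 \sum_\gamma f(\gamma)^2\geq2(1-\kappa^2\sqrt M)^2\Phi^2>m'\Phi^2,
\]
contrary to \eqref{eq:good2}. Hence $\Delta\geq\kappa/\log X$ on
$\mathcal G$ for every $\delta\geq0$. The error term in \eqref{eq:logL}
is then $O((\log X)^{1/4}\log_2X)$, and \eqref{eq:profile} holds on
$\mathcal G$ down to $\sigma=1/2$.

\emph{The size of $\mathcal G$.}
We have $\|\Phi^4\|_*\leq X^{\nu+o(1)}$ with $\nu\leq2/5$. So
Proposition~\ref{prop:transfer} gives
$\E_X\Phi^4\ll\Theta^4W^2\ll W^2\log X$. Using $R^2\leq e^B$,
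\eqref{eq:good} and Cauchy--Schwarz, we find in both cases that
\[
 1\ll\PP^*(\mathcal G)=\frac{\E_X[R^2\Phi^2\one_{\mathcal G}]}W
 \ll\exp\Bigl(\frac{M\log X}{T^\alpha\log T}\Bigr)
    \Bigl(\frac{\#\mathcal G\,\log X}{\#\FF(X)}\Bigr)^{1/2}.
\]
Since $T\to\infty$ and $T\leq\log_2X$, it follows that
\[
 \#\mathcal G\gg\frac X{(\log X)^2}
     \exp\Bigl(-\frac{2M\log X}{T^\alpha\log T}\Bigr)
 =X^{1-o(T^{-\alpha})}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T=\log_2X$ and $\delta=A/\log_2X$. Then $\VV_T=\VV(X)$, and
$P^{-\delta}=e^{-A}+o(1)$ uniformly for $0\leq A\leq A_0$. So
Theorem~\ref{thm:general} gives (ii), with the stated uniformity.

Let $c^*$ be $\sqrt2$ or $c_0$, according to the range of $A$. For each
$j\geq1$, apply (ii) with $c=c^*-1/(2j)$ and a small $\alpha>0$. For all
$X$ beyond some $X_j$, at least $X^{1-1/j}$ characters then satisfy
$\log L(\sigma_A(X),\chi)\geq(c^*-1/j)e^{-A}\VV(X)$ throughout the range.
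We may assume that $X_j$ increases to infinity. Setting $\eta(X)=1/j$ on
$[X_j,X_{j+1})$ proves (iii), and (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strip}]
Otherwise the bound fails at pairs $(\sigma_j,X_j)$ with
$\sigma_j\downarrow1/2$, $X_j$ strictly increasing, and
$\log_2X_j\geq1/(2\sigma_j-1)$. Put $T(X_j)=1/(2\sigma_j-1)$, and
$T(X)=\log_2X$ for all other $X$. Apply Theorem~\ref{thm:general}(i) with
$A_0=1$, a constant in $(c,\sqrt2)$ and a small $\alpha$. At
$(\sigma_j,X_j)$ this gives a contradiction for large $j$.
\end{proof}

\begin{remark}\label{rem:gap}
Let $c_0\leq c<\sqrt2$, and take the set $\mathcal G$ of case (i) with
$T=\log_2X$. By \eqref{eq:logL} at $\delta=0$, each $\chi\in\mathcal G$
either satisfies $L(1/2,\chi)=\exp\{(c+o(1))\VV(X)\}$ or has a zero
within $\delta_X$ of $1/2$. We cannot exclude the possibility that the
second alternative holds on all of $\mathcal G$. Nonvanishing for a
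positive proportion of the family does not suffice, because our lower
bound for the density of $\mathcal G$ tends to zero.
\end{remark}

\section{Global function fields}\label{sec:ff}

Let $\mathscr A\subset F$ be the ring of functions regular away from
$\infty$. We take $S=\{\infty\}$, $X=q^n$ and $\N\fa=q^{\deg\fa}$. A
principal prime $\fP$ of $\mathscr A$ of degree $n$ has a generator $\pi$
whose leading coefficient at $\infty$, relative to a fixed uniformizer,
is a square. The family $\FF_F(n)$ consists of the characters of the
extensions $F(\sqrt\pi)/F$. We use the following facts from
\cite[Propositions~7.2--7.3 and Lemma~7.4]{DL}. They rest on Weil's
theorem and are unconditional.
\begin{enumerate}
\item The character attached to $\fP$ has conductor $\fP+\infty$, and
$\#\FF_F(n)\asymp q^n/n$.
\item If $\fn\neq\mathscr A$ is squarefree with no prime factor of degree
$n$, then
\[
 \sum_{\chi\in\FF_F(n)}\chi(\fn)\ll(1+\deg\fn)\,q^{n/2}/n.
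\]
\item $L(s,\chi)=\prod_{j=1}^{d_n}(1-q^{1/2-s}e^{i\vartheta_j})$, with
real $\vartheta_j$ and $d_n=n+O(1)$. The function $q^{d_ns/2}L(s,\chi)$
is invariant under $s\mapsto1-s$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
We check the inputs to Sections~\ref{sec:resonator}--\ref{sec:large}.
There are $O(q^j)$ ideals of degree $j$, and $q^j/j+O(q^{j/2}/j)$ primes
of degree $j$ \cite[Chapter~5]{Rosen}. This gives \eqref{eq:mertens}.
Facts (i) and (ii) give Proposition~\ref{prop:transfer}. Fact (iii) gives
\eqref{eq:FE} with $\mathcal Q_\chi=q^{d_n}$ and gamma factor $1$. The
ordinates of the zeros are the real numbers
$(\vartheta_j+2\pi k)/\log q$, $k\in\mathbb Z$.

For $g,h$ as in Section~\ref{sec:analytic}, Poisson summation gives
\[
 \sum_\gamma h(\gamma)=\log q\sum_{m\in\mathbb Z}g(m\log q)
       \sum_{j=1}^{d_n}e^{im\vartheta_j}.
\]
For $m\geq1$, the Euler product shows that the inner sum is the real
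number $-q^{-m/2}\sum_{k\deg\fp=m}\chi(\fp)^k\deg\fp$. This is
\eqref{eq:explicit}. The function $L'/L$ is periodic, and bounded at any
fixed distance from its poles. So the contour shift leading to
\eqref{eq:selberg} is valid, now without trivial zeros, and
Lemma~\ref{lem:selberg} follows as before.

No other property of the field was used. In particular, the resonator
needs only \eqref{eq:mertens}, so it does not matter that all norms are
powers of $q$. The proofs of Theorems~\ref{thm:general} and
\ref{thm:main} therefore apply without change.
\end{proof}

\end{document}
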